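\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bK}{\mathbb K}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Shearing and spectral non-recurrence on closed symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on an arbitrary closed symplectic manifold, a Hamiltonian diffeomorphism that rotates an open family of invariant tori with non-constant rotation vector has all its positive iterates uniformly separated from the identity in the spectral norm, and hence in Hofer's norm. It follows that, for any effective Hamiltonian torus action, the flow of a function of the moment map is recurrent exactly when the function is affine. Alizadeh and Shelukhin proved this for monotone toric manifolds and expected it for all toric manifolds. We also obtain a criterion that requires no integrability. The proof combines the control of bar lengths by the spectral norm, as in Kislev--Shelukhin and Feng--Zhang, with a splitting of the low-energy Floer complex by locally defined winding numbers.
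\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n>0$, and $S^1=\bR/\bZ$. A smooth function $F\colon S^1\times M\to\bR$ has a vector field $X_F$, given by $\omega(\cdot,X_{F_t})=dF_t$, and a flow $\phi_F^t$. The time-one maps form the group $\Ham(M,\omega)$, which carries Hofer's norm
\[
\|\phi\|_{\rm Hofer}=\inf\Big\{\int_0^1\big(\max F_t-\min F_t\big)\,dt\ \Big|\ \phi_F^1=\phi\Big\}.
\]
Floer theory\footnote{Coefficients are taken in a field $\bK$, which is arbitrary if $M$ is semipositive and is $\mathbb Q$ otherwise. The proofs use only the properties listed in Section~\ref{sec-2}, so they apply to any other coefficient field for which these are available.} provides a second conjugation-invariant norm, the spectral norm \cite{Sch00,Oh05},
\[
\gamma(\phi)=\inf\big\{c(1,F)+c(1,\overline F)\mid \phi_F^1=\phi\big\}.
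\]
Here $c(1,\cdot)$ is the spectral invariant of the unit, and $\overline F$ generates the inverse flow. Since $\gamma\le\|\cdot\|_{\rm Hofer}$, every lower bound below also holds for Hofer's norm.

\begin{dfn}
A map $\phi\in\Ham(M,\omega)$ is \emph{recurrent} if $\inf_{k\ge1}\gamma(\phi^k)=0$. The flow of an autonomous Hamiltonian $H$ is \emph{recurrent} if $\inf_{t\ge1}\gamma(\phi_H^t)=0$.
\end{dfn}

A flow is recurrent if and only if its time-one map is. Indeed, if $\gamma(\phi_H^t)<\varepsilon/q$ for some $t\ge1$, Dirichlet's theorem gives $1\le j\le q$ with $jt$ within $1/q$ of a positive integer $k$, and then $\gamma(\phi_H^k)<\varepsilon+(\max H-\min H)/q$.

Elements of Hamiltonian torus actions are recurrent, and so are pseudo-rotations of $\mathbb{CP}^n$ \cite{GG18}. A question of Polterovich \cite{Pol02} and the $\gamma$-rigidity conjecture of \c Cineli--Ginzburg--G\"urel \cite{CGG24} express the expectation that recurrence is otherwise rare. By \cite{CGG24}, it is excluded by the presence of more than $\dim H_*(M)$ hyperbolic periodic points. This criterion says nothing about a function of the moment map of a torus action, whose flow has no exponential stretching at all.

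Alizadeh and Shelukhin \cite{AS26} recently showed that, on a \emph{monotone} toric manifold, such a flow is recurrent only if the function is affine. Their argument compares actions of chords of equal index on two torus fibers, one of which is the monotone fiber. They state the expectation that the result holds for all closed toric manifolds. Our first theorem confirms this, and allows tori of any dimension.

\begin{thm}\label{thmA}
Let $\bT^r$ act effectively on $(M,\omega)$ with moment map $\mu\colon M\to\bR^r$, and let $h\colon\bR^r\to\bR$ be smooth. The flow of $h\circ\mu$ is recurrent if and only if $h$ is affine on the polytope $\mu(M)$.
\end{thm}

No global symmetry is needed for non-recurrence. It is forced by the behavior of the map on one open set, whatever happens elsewhere.

\begin{thm}\label{thmB}
Let $\phi\in\Ham(M,\omega)$. Suppose that a $\phi$-invariant open set $U\subset M$ is homeomorphic to $\bT^r\times Y$, where $Y$ is an open ball, in such a way that
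\[
\phi(q,y)=(q+\rho(y),\,y)
\]
for a continuous non-constant map $\rho\colon Y\to\bR^r$. Then $\inf_{k\ge1}\gamma(\phi^k)>0$.
\end{thm}

Applying Theorem~\ref{thmB} to action-angle coordinates gives the next statement. A partial result for integrable systems beyond the toric ones was obtained in \cite{AS26}.

\begin{cor}\label{cor-int}
If a completely integrable Hamiltonian $H$ on a closed symplectic manifold has a recurrent flow, then $H$ is an affine function of the actions in every connected action-angle chart.
\end{cor}

\begin{ex}
Let $p\colon M\to S^2$ be a Lagrangian torus fibration of a K3 surface with $24$ nodal fibers, and let $H=h\circ p$. Over the regular values, the frequency vector of $H$ is a section of the local system $H_1(\text{fiber};\bR)$. If the flow is recurrent, this section is flat by Corollary~\ref{cor-int}. The monodromy group is ${\rm SL}_2(\bZ)$, so the section vanishes and $H$ is constant.
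\end{ex}

Invariant tori are not essential either. Let $U\subset M$ be open, let $\pi\colon U\to S^1$ be continuous, and let $K\subset U$ be compact.

\begin{dfn}
Let $\Phi$ be a diffeomorphism of $M$ with $\Phi(K)=K$. A \emph{displacement function} for $\Phi$ is a continuous function $D\colon K\to\bR$ with $D\equiv\pi\circ\Phi-\pi \pmod{\bZ}$.
\end{dfn}

\begin{thm}\label{thmC}
Let $\phi\in\Ham(M,\omega)$ preserve $K$ and have a displacement function $D$. Let $K_0,K_1\subset K$ be compact invariant sets whose interiors meet the same connected component of the interior of $K$. Assume that
\[
\int D\,d\nu_0<\int D\,d\nu_1
\]
for all invariant probability measures $\nu_0$ on $K_0$ and $\nu_1$ on $K_1$. Then $\inf_{k\ge1}\gamma(\phi^k)>0$.
\end{thm}

\begin{ex}
Let $N$ be any closed symplectic manifold, and let $z\colon S^2\to[0,1]$ be the moment map of the rotation. On $S^2\times N$ consider $F_t=h(z)+G_t(z,y)$, where $y\in N$. The function $z$ is conserved, while the motion in $N$ is unrestricted. Take for $\pi$ the angle on $S^2$, with the appropriate sign. Then Theorem~\ref{thmC} shows that $\phi_F^1$ is not recurrent once $|h'(z_1)-h'(z_0)|>2\sup|\partial_zG|$ for some $z_0,z_1\in(0,1)$.
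\end{ex}

Theorem~\ref{thmA} is a short consequence of Theorem~\ref{thmB}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The time-$t$ map of $h\circ\mu$ sends $x$ to $\big(t\nabla h(\mu(x))\big)\cdot x$.

If $h$ is affine on $\mu(M)$, the flow is a one-parameter subgroup of $\bT^r$. It returns arbitrarily close to the identity of $\bT^r$ at large times, and elements of $\bT^r$ near the identity have small Hofer norm. So the flow is recurrent.

Suppose that $h$ is not affine on $\mu(M)$. This polytope is convex with non-empty interior, so the Hessian of $h$ is non-zero on a non-empty open subset of it. The action is free on an open dense subset of $M$, where $\mu$ is a submersion. Hence there is a free orbit near which $\nabla h\circ\mu$ is not constant. A tubular neighborhood of this orbit is equivariantly diffeomorphic to $\bT^r\times Y$, and Theorem~\ref{thmB} applies to the time-one map with $\rho=\nabla h\circ\mu$.
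\end{proof}

\begin{remark}
These results do not settle the $\gamma$-rigidity conjecture in general. They need invariant sets with non-empty interior, and they do not apply, for instance, to a Cantor family of KAM tori in high dimensions.
\end{remark}

\subsection{Method of proofs}
All three theorems follow from an estimate for a single map. It says that a large shear costs a definite amount of spectral norm.

\begin{theorem}\label{thm-shear}
Let $U,\pi,K$ be as above. Let $V\subset K$ be a connected open set, and let $V_0,V_1\subset V$ be non-empty open sets. There are constants $c,C>0$, depending only on $(M,\omega)$ and these data, with the following property. If $\Phi\in\Ham(M,\omega)$ preserves $K$ and has a displacement function $D$ with
\begin{equation}\label{eq-shear}
D(y_1)-D(y_0)\ge C\qquad\text{for all }y_0\in V_0,\ y_1\in V_1,
\end{equation}
then $\gamma(\Phi)\ge c$.
\end{theorem}

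The starting point is the strategy of Feng and Zhang \cite{FZ24} in cotangent bundles. They detect the spectral norm through the boundary depth of the Floer complex in one homotopy class, which is bounded by $\gamma$ through the product argument of Kislev and Shelukhin \cite{KS21}. In our situation the relevant classes, the winding numbers of $\pi$, exist only in $U$, and $M$ may well be simply connected. We deal with this in three steps.
\begin{itemize}
\item[(a)] We replace $\Phi$ by a path of commutators $\psi_\tau$. These are supported in $K$, start at the identity, and satisfy $\gamma(\psi_\tau)\le2\gamma(\Phi)$.
\item[(b)] For Hamiltonians that are small outside $K$, Floer trajectories below a fixed energy preserve winding numbers. The threshold does not depend on what happens inside $K$.
\item[(c)] A perturbation in a small ball creates a bar. If $\gamma(\Phi)$ is small, this bar survives along the whole path and keeps winding number zero. But \eqref{eq-shear} says that, at the end of the path, no orbit of winding number zero visits the ball.
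\end{itemize}

Several of the ingredients have a history. Commutators are used in this way by Eliashberg and Polterovich \cite{EP93}, and displacement of a ball in a covering space by Lalonde and McDuff \cite{LM95}. Floer theory below an energy threshold goes back to Chekanov \cite{Che98}. Sorting low-energy orbits by a local topological type is the mechanism behind braid stability \cite{AM24}, and estimates for trajectories crossing a shell appear in \cite{Hei12}. Lemma~\ref{lem-const} adapts the constant-spectrum argument from the proofs of the energy-capacity inequality \cite{Sch00,Ush10}. The use of invariant sets together with \cite{KS21} to exclude recurrence is the theme of \cite{AS26}. Unlike that paper, we use no Lagrangian Floer theory and no indices, which is why monotonicity plays no role.

\subsection{Summary of current art}
Table~\ref{table} compares our results, in bold, with the non-recurrence theorems of \cite{CGG24,AS26}.

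\begin{table}[ht]
\centering\small
\begin{tabular}{p{4.3cm}|p{6cm}|l}
manifold & non-recurrent maps or flows & source\\ \hline
any closed manifold & an open dense set in the $C^\infty$ topology & \cite{CGG24}\\
surface of positive genus & every $\phi\neq{\rm id}$ & \cite{AS26}\\
symplectically hyperbolic & every non-trivial autonomous flow & \cite{AS26}\\
monotone toric & non-affine functions of $\mu$ & \cite{AS26}\\ \hline
\textbf{any Hamiltonian $\bT^r$-manifold} & \textbf{non-affine functions of $\mu$} & \textbf{Theorem~\ref{thmA}}\\
\textbf{any closed manifold} & \textbf{maps with a twisting open family of invariant tori} & \textbf{Theorem~\ref{thmB}}\\
\textbf{any closed manifold} & \textbf{maps with separated rotation numbers in an invariant region} & \textbf{Theorem~\ref{thmC}}
\end{tabular}
\medskip
\caption{Non-recurrence in the spectral norm}\label{table}
\end{table}

\section{Ingredients from Floer theory}\label{sec-2}

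\subsection{Hamiltonian Floer theory}\label{ssec-floer}
Let $\Lambda_0$ be the Novikov ring of series $\sum a_iT^{\lambda_i}$ with $a_i\in\bK$, $\lambda_i\ge0$ and $\lambda_i\to\infty$. It is a valuation ring. Hence finitely presented $\Lambda_0$-modules are closed under kernels and cokernels, and each has the form
\[
A\cong\bigoplus_j\Lambda_0/T^{\ell_j(A)}\Lambda_0,\qquad \infty\ge\ell_1(A)\ge\ell_2(A)\ge\dots\ge0 .
\]
Here $T^\infty=0$, and $\ell_j(A)=0$ for large $j$. The numbers $\ell_j(A)$ are unique, and we call them the \emph{exponents} of $A$. The non-zero exponents of $A\oplus A'$ are those of $A$ together with those of $A'$.

Fix an $\omega$-compatible almost complex structure $J$, and measure lengths with $\omega(\cdot,J\cdot)$. By an \emph{orbit} of $F$ we mean a contractible $1$-periodic orbit. Its action $\mathcal A_F(x)=\int F_t(x(t))\,dt-\int_{\rm disk}\omega$ is defined modulo $\omega(\pi_2(M))$. For non-degenerate $F$, the Floer complex $\CF(F)$ is the free $\Lambda_0$-module generated by the orbits. Its differential counts solutions of
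\begin{equation}\label{eq-floer}
\partial_su+J(\partial_tu-X_F(u))=0,
\end{equation}
weighted by $T^{E(u)}$, where $E(u)=\iint|\partial_su|^2\,ds\,dt$. We write $\HF(F)$ for its homology and put $b=\dim H_*(M;\bK)$.

We use the following standard properties. See \cite{HS95} for the semipositive case, \cite{FOOO19,BX26} for the general case, and \cite{Ush13,UZ16} for (F3).

\begin{itemize}
\item[(F1)] If $T^Ey$ occurs in the differential of $x$, then there is a solution of \eqref{eq-floer} from $x$ to $y$, possibly broken and with sphere bubbles, of total energy $E$. In particular $E>0$, and $E\equiv\mathcal A_F(x)-\mathcal A_F(y)$ modulo $\omega(\pi_2(M))$.
\item[(F2)] Let $F,F'$ be non-degenerate, and put $e=\|F-F'\|_{C^0}$. There are continuation maps $\CF(F)\rightleftarrows\CF(F')$ whose two compositions are chain homotopic to multiplication by $T^{2e}$. If $T^Ey$ occurs in the image of $x$ under one of these maps or homotopies, then there is a trajectory from $x$ to $y$, possibly broken and with bubbles, of total energy at most $E$. Its cylindrical components solve \eqref{eq-floer} for $s$-dependent convex combinations of $F$ and $F'$.
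\item[(F3)] The module $\HF(F)$ has rank $b$. Up to isomorphism it depends only on $\phi_F^1$.
\end{itemize}
In the semipositive case, transversality requires replacing $J$ by generic domain-dependent structures, which can be taken arbitrarily close to $J$. Our estimates have enough slack to be unaffected by this, so we suppress it from the notation.

The \emph{bar lengths} of $F$ are the numbers $\beta_j(F)=\ell_{b+j}(\HF(F))$, $j\ge1$. The largest, $\beta_1(F)$, is the boundary depth. By the Smith normal form, $\CF(F)$ is a direct sum of $b$ copies of $\Lambda_0$ and of complexes $\Lambda_0\xrightarrow{T^{\beta_j}}\Lambda_0$. By (F1), none of these has $\beta_j=0$. Therefore
\begin{equation}\label{eq-count}
\#\{\text{orbits of }F\}=b+2\,\#\{j\mid\beta_j(F)>0\}.
\end{equation}

\subsection{Product structure and bar lengths}
Let $H$ generate $\psi$. Multiply by cycles that represent the unit in the Floer complexes of $H$ and $\overline H$ and nearly realize the two spectral invariants. Their product is the unit, at an action level close to $c(1,H)+c(1,\overline H)$. This is the argument of \cite{KS21}, carried out for Liouville domains in \cite{FZ24}. It uses only the filtered pair-of-pants product, for which we refer to \cite{FOOO19,BX26} when $M$ is not semipositive. Together with (F3), it gives the following.

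\begin{theorem}[Kislev--Shelukhin]\label{thm-KS}
Let $F,F'$ be non-degenerate with $\phi_{F'}^1=\psi\,\phi_F^1$, and let $r>\gamma(\psi)$. There are $\Lambda_0$-linear maps $\HF(F)\rightleftarrows\HF(F')$ whose two compositions equal multiplication by $T^r$.
\end{theorem}

We will need all the bar lengths, and not only the largest one. The following elementary lemma gives control of them.

\begin{lemma}\label{lem-alg}
Let $f\colon A\to A'$ and $g\colon A'\to A$ be maps of finitely presented $\Lambda_0$-modules with $gf=T^r$. Then $\ell_j(A)\le\ell_j(A')+r$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that $\ell=\ell_j(A')$ is finite. Then $T^\ell A'$ is generated by $j-1$ elements, and hence so is $g(T^\ell A')$. The latter module contains $T^{\ell+r}A$. A finitely generated submodule of $\Lambda_0^{j-1}$ is free of rank at most $j-1$. Lifting generators, we see that $T^{\ell+r}A$ is also generated by $j-1$ elements. Its minimal number of generators is $\#\{i\mid\ell_i(A)>\ell+r\}$, so $\ell_j(A)\le\ell+r$.
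\end{proof}

In the setting of Theorem~\ref{thm-KS}, we obtain
\begin{equation}\label{eq-KS}
|\beta_j(F)-\beta_j(F')|\le\gamma(\psi)\qquad\text{for all }j.
\end{equation}

\subsection{Winding numbers}\label{ssec-wind}
Fix $U$, $K$ and a \emph{smooth} map $\pi\colon U\to S^1$. Choose a smooth function $\chi\colon M\to[0,1]$ that is compactly supported in $U$ and equals $1$ near $K$. Put
\[
\lambda=\chi\,d\pi,\qquad \Sigma=\overline{\{0<\chi<1\}},\qquad L=\max\{1,\ \sup|\lambda|,\ \sup|d\lambda|\}.
\]
Then $\lambda$ is a $1$-form on $M$, and $d\lambda$ vanishes outside $\Sigma$. Choose $0<\delta<1/(16L)$ so that the closed $3\delta$-neighborhood $\Sigma'$ of $\Sigma$ is disjoint from $K$. Finally, choose $\hbar>0$ smaller than $\delta^2/2$ and smaller than half the area of any non-constant $J$-holomorphic sphere.

\begin{dfn}
A Hamiltonian $F$ is \emph{tame} if $|X_{F_t}|<\delta$ on $\Sigma'$ for all $t$.
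\end{dfn}

Tame Hamiltonians form a convex $C^1$-open set. There is no condition on their behavior in $K$. For a loop $x$, write $w(x)=\int_x\lambda$.

\begin{lemma}\label{lem-integer}
Let $F$ be tame, and let $x\colon S^1\to M$ satisfy $\int_0^1|\dot x-X_F(x)|\,dt\le\delta$. Then $w(x)$ is within $1/8$ of an integer.
\end{lemma}

\begin{proof}
If $x$ misses $\Sigma$, then $\chi\circ x$ is identically $0$ or identically $1$. So $w(x)$ is either $0$ or the degree of $\pi\circ x$. Suppose that $x$ meets $\Sigma$. While it stays in $\Sigma'$, it travels a distance of at most $2\delta$. It therefore never leaves $\Sigma'$, its length is at most $2\delta$, and $|w(x)|\le2\delta L<1/8$.
\end{proof}

For an orbit $x$ of a tame Hamiltonian, the \emph{winding number} of $x$ is the integer nearest to $w(x)$. It is unchanged under small perturbations of the orbit. If $x$ lies in $K$, it equals $\int_xd\pi$.

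\begin{lemma}\label{lem-cross}
Let $u\colon\bR\times S^1\to M$ solve \eqref{eq-floer} for a possibly $s$-dependent family of tame Hamiltonians. Suppose that $u$ is asymptotic to orbits $x_\pm$ and that $E(u)<\hbar$. Then $x_-$ and $x_+$ have the same winding number.
\end{lemma}

\begin{proof}
Write $u_s=u(s,\cdot)$, and call $s$ \emph{good} if $\int_0^1|\partial_su(s,t)|^2\,dt\le\delta^2$. The other values of $s$ form a set of measure at most $E(u)/\delta^2<1/2$. So every interval of length $1$ contains a good value. For good $s$, equation \eqref{eq-floer} and the Cauchy--Schwarz inequality show that Lemma~\ref{lem-integer} applies to $u_s$.

Let $s_1<s_2\le s_1+2$. At points mapped into $\Sigma$ we have $|\partial_tu|\le|\partial_su|+\delta$. By Stokes' theorem,
\begin{align*}
|w(u_{s_2})-w(u_{s_1})|&\le L\int_{s_1}^{s_2}\!\!\int_0^1|\partial_su|\,\big(|\partial_su|+\delta\big)\,dt\,ds\\
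&\le L\Big(E(u)+\delta\sqrt{2E(u)}\Big)\le\tfrac32L\delta^2<\tfrac18 .
\end{align*}
Hence the integer nearest to $w(u_s)$ is the same for any two good values at distance at most $2$, and so for all good values. It remains to note that $w(u_s)\to w(x_\pm)$ as $s\to\pm\infty$.
\end{proof}

Let $F$ be tame and non-degenerate. Trajectories of total energy below $\hbar$ have no bubbles, and Lemma~\ref{lem-cross} applies to each of their components. By (F1), we get a splitting of complexes
\[
\CF(F)/T^\hbar\CF(F)=C^0(F)\oplus C^\times(F).
\]
The first summand is generated by the orbits of winding number zero, and the second by all other orbits. Denote the exponents of their homologies by $\ell^0_j(F)$ and $\ell_j^\times(F)$. They lie in $[0,\hbar]$.

\begin{prop}\label{prop-split}
Let $F,F'$ be tame and non-degenerate.
\begin{itemize}
\item[(i)] The non-zero numbers among the $\ell_j^0(F)$ and the $\ell_j^\times(F)$, taken together, consist of $b$ copies of $\hbar$ and two copies of $\min\{\beta_j(F),\hbar\}$ for each $j$ with $\beta_j(F)>0$.
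\item[(ii)] We have $|\ell_j^\bullet(F)-\ell_j^\bullet(F')|\le2\|F-F'\|_{C^0}$ for all $j$ and $\bullet\in\{0,\times\}$.
\item[(iii)] Each $\ell_j^0(F)$ lies in the subgroup $\Gamma\subset\bR$ generated by $\hbar$, by $\omega(\pi_2(M))$, and by the actions of the orbits of winding number zero.
\end{itemize}
\end{prop}

\begin{proof}
(i) Reduce the normal form of $\CF(F)$ modulo $T^\hbar$. Multiplication by $T^\beta$ on $\Lambda_0/T^\hbar\Lambda_0$ has kernel and cokernel both isomorphic to $\Lambda_0/T^{\min\{\beta,\hbar\}}\Lambda_0$.

(ii) Convex combinations of $F$ and $F'$ are tame. By (F2) and Lemma~\ref{lem-cross}, the continuation maps and their homotopies preserve the splitting modulo $T^\hbar$. Now apply Lemma~\ref{lem-alg} to the homology of each summand.

(iii) Let $\Lambda_0^\Gamma\subset\Lambda_0$ be the valuation ring of series with exponents in $\Gamma$. By (F1), $C^0(F)$ is obtained by extension of scalars from a finite free complex over $\Lambda_0^\Gamma/T^\hbar\Lambda_0^\Gamma$. The homology of that complex is a sum of cyclic modules with exponents in $\Gamma$. The ring $\Lambda_0$ is torsion-free over $\Lambda_0^\Gamma$, hence flat, so extension of scalars commutes with homology.
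\end{proof}

By (ii), the functions $\ell_j^0$ and $\ell_j^\times$ extend to Lipschitz functions on the set of all tame Hamiltonians. The next lemma says that $\ell_j^0$ does not notice a perturbation that is never visited by an orbit of winding number zero.

\begin{lemma}\label{lem-const}
Let $O\subset S^1\times M$ be open, and let $G$ be compactly supported in $O$. Assume that, for every $s\in[0,1]$, the Hamiltonian $F+sG$ is tame, and none of its orbits of winding number zero has a graph meeting $\overline O$. Then $\ell_j^0(F)=\ell_j^0(F+G)$ for all $j$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the assumptions persist under $C^\infty$-small perturbations of $F$. Since $\ell_j^0$ is continuous, we may assume that $F$ is non-degenerate.

Let $x$ be a $1$-periodic orbit of $F+sG$. If its graph misses $\supp G$, it is a non-degenerate orbit of $F$. Otherwise its graph meets $O$, and then perturbations of the Hamiltonian supported in $O$ move $\phi^1_{F+sG}(x(0))$ in every direction. The set of such pairs $(s,x)$ is compact. So there are a finite-dimensional space of functions compactly supported in $O$, and a small ball $\mathcal B$ about $0$ in it, such that for every $s$ the map
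\[
\mathcal B\times M\to M\times M,\qquad (P,p)\mapsto\big(p,\ \phi^1_{F+sG+P}(p)\big)
\]
is transverse to the diagonal. After shrinking $\mathcal B$, the assumptions of the lemma hold for $F+P$ whenever $P\in\mathcal B$. By the theorems of Sard and Fubini, $F+sG+P$ is non-degenerate for almost every $(s,P)\in[0,1]\times\mathcal B$.

The orbits of $F+sG+P$ with winding number zero avoid $\overline O$. They are therefore orbits of $F$, with the same actions, and $F$ has finitely many orbits. By Proposition~\ref{prop-split}(iii), the Lipschitz function
\[
(s,P)\mapsto\ell_j^0(F+sG+P)
\]
takes values in one countable set almost everywhere. The gradient of a Lipschitz function vanishes almost everywhere on each level set. So the gradient of this function vanishes almost everywhere, and the function is constant.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm-shear}}
We may replace $\pi$ by a smooth map $\pi+e$, where $e\colon U\to\bR$ is continuous and $|e|<1/4$. This changes the left side of \eqref{eq-shear} by less than $1$. So we assume that $\pi$ is smooth, and we fix $\Sigma'$, $\delta$ and $\hbar$ as in Section~\ref{ssec-wind}.

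\medskip\noindent\emph{Step 1. Choice of the constants.}
Nothing in this step depends on $\Phi$.

Join a point $p_0\in V_0$ to a different point $p_1\in V_1$ by an embedded arc in $V$. Choose an autonomous Hamiltonian $\Theta$, compactly supported in $V$, whose vector field equals the velocity of the arc along it. Its flow $\theta_r$ preserves $V$ and $K$, and $\theta_1(p_0)=p_1$. Choose open balls $B,B'$ about $p_1$ with
\[
\overline B\subset B'\subset V_1\cap\theta_1(V_0),
\]
and put
\[
A=\max_K|d\pi(X_\Theta)|,\qquad C=2A+2 .
\]
Fix smooth functions $\rho_1,\rho_2,\rho_3\ge0$ on $S^1$, each with integral $1$, such that $\rho_i$ is compactly supported in $\big(\frac{i-1}3,\frac i3\big)$.

Let $f$ be a Morse function on $M$ with no critical point in $\overline B$, and let $N$ be its number of critical points. Create a pair of critical points in $B$. That is, choose $g$ compactly supported in $B$ so that $f+g$ is a Morse function with $N+2$ critical points. After multiplying $f$ and $g$ by the same small constant, we may assume the following.
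\begin{itemize}
\item[(1)] The orbits of $f$ and of $f+g$ are exactly their critical points, and they are non-degenerate.
\item[(2)] $\rho_1(t)\,|X_f|<\delta$ everywhere.
\item[(3)] For $s\in[0,1]$, every trajectory of $f+sg$ of duration $1$ that meets $\overline B$ lies in $B'$, and the integral of $d\pi$ along it has absolute value at most $1$.
\end{itemize}
Put $k_0=(N-b)/2$. By \eqref{eq-count}, $f$ has exactly $k_0$ positive bar lengths, and $f+g$ has exactly $k_0+1$. Define
\[
m=\min\{\hbar,\ \beta_{k_0+1}(f+g)\}>0,\qquad c=m/6 .
\]

Now let $\Phi$ and $D$ be as in the theorem, and suppose for a contradiction that $\gamma(\Phi)<c$.

\medskip\noindent\emph{Step 2. A family of commutators.}
For $\tau,s\in[0,1]$, set
\[
F^{\tau,s}_t=\rho_1(t)\,(f+sg)-\tau\rho_2(t)\,\Theta+\tau\rho_3(t)\,\Theta\circ\Phi .
\]
The functions $g$, $\Theta$ and $\Theta\circ\Phi$ are supported in $K$, which is disjoint from $\Sigma'$. So $F^{\tau,s}$ is tame by (2). Its time-one map is
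\[
\psi_\tau\circ\phi^1_{f+sg},\qquad\text{where}\quad\psi_\tau=\Phi^{-1}\theta_\tau\Phi\,\theta_\tau^{-1}.
\]
Since $\gamma$ is a conjugation-invariant norm, $\gamma(\psi_\tau)\le2\gamma(\Phi)<m/3$. Let $s\in\{0,1\}$, and let $F$ be a non-degenerate Hamiltonian sufficiently $C^\infty$-close to $F^{\tau,s}$. Then \eqref{eq-KS} gives
\begin{equation}\label{eq-close}
|\beta_j(F)-\beta_j(f+sg)|<m/3\qquad\text{for all }j .
\end{equation}

\medskip\noindent\emph{Step 3. The long bars have winding number zero.}
Take $s=1$. By \eqref{eq-close}, the first $k_0+1$ bar lengths of $F$ exceed $2m/3$, and all others are less than $m/3$. Recall that $\hbar\ge m$ and $b+2(k_0+1)=N+2$. Proposition~\ref{prop-split}(i) now shows:
\begin{equation}\label{eq-gap}
\begin{gathered}
\text{exactly $N+2$ of the numbers $\ell_j^0(F)$, $\ell_j^\times(F)$ exceed $2m/3$,}\\
\text{and all the others are less than $m/3$.}
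\end{gathered}
\end{equation}
Letting $F$ tend to $F^{\tau,1}$, we see that the continuous function $\tau\mapsto\ell_1^\times(F^{\tau,1})$ takes no value in the interval $(m/3,2m/3)$. It vanishes at $\tau=0$, because all orbits of $F^{0,1}$ are constant. Therefore $\ell_1^\times(F^{1,1})\le m/3$.

It follows that, for non-degenerate $F$ near $F^{1,1}$, all $N+2$ large numbers in \eqref{eq-gap} belong to the summand $C^0(F)$. Passing to the limit,
\begin{equation}\label{eq-lower}
\ell^0_{N+2}(F^{1,1})\ge2m/3 .
\end{equation}

Now take $s=0$ and $\tau=1$. By \eqref{eq-close}, at most $k_0$ bar lengths of $F$ reach $m/3$. By Proposition~\ref{prop-split}(i), at most $b+2k_0=N$ of the numbers $\ell_j^0(F)$ reach $m/3$. Passing to the limit,
\begin{equation}\label{eq-upper}
\ell^0_{N+2}(F^{1,0})\le m/3 .
\end{equation}

\medskip\noindent\emph{Step 4. Orbits that visit the ball have non-zero winding number.}
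Put $O=(0,\frac13)\times B$. Let $s\in[0,1]$, and let $x$ be an orbit of $F^{1,s}$ whose graph meets $\overline O$. We estimate the integral of $d\pi$ over each third of $x$.

By (3), the first third lies in $B'$ and contributes at most $1$ in absolute value. In particular, $x(1)=x(0)\in V_1$ and $x(\frac13)\in\theta_1(V_0)$.

The second third follows the flow of $-\Theta$ for time $1$. It lies in $V$, contributes at most $A$ in absolute value, and ends at the point
\[
y=x(\tfrac23)=\theta_1^{-1}\big(x(\tfrac13)\big)\in V_0 .
\]

The last third is a reparametrization of $\Phi^{-1}\circ\sigma$, where $\sigma(r)=\theta_r(\Phi(y))$ for $r\in[0,1]$. Both $\sigma$ and $\Phi^{-1}\circ\sigma$ lie in $K$, and $|\int_\sigma d\pi|\le A$. Since $\pi\circ\Phi\equiv\pi+D$ on $K$,
\[
\int_{\Phi^{-1}\circ\sigma}d\pi=\int_\sigma d\pi-\big(D(x(1))-D(y)\big)\le A-C,
\]
where we used \eqref{eq-shear} with $y\in V_0$ and $x(1)\in V_1$.

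Thus $x$ lies in $K$, and its winding number is at most $1+2A-C=-1$.

We can therefore apply Lemma~\ref{lem-const} with $F=F^{1,0}$ and $G=\rho_1g$. It gives $\ell^0_{N+2}(F^{1,1})=\ell^0_{N+2}(F^{1,0})$, which contradicts \eqref{eq-lower} and \eqref{eq-upper}. Hence $\gamma(\Phi)\ge c$. \qed

\subsection{Proof of Theorem~\ref{thmC}}
The invariant probability measures on $K_i$ form a non-empty weak-$*$ compact set. So
\[
a_0=\max_{\nu_0}\int D\,d\nu_0\ <\ a_1=\min_{\nu_1}\int D\,d\nu_1 .
\]
The Birkhoff sum $D_k=\sum_{j=0}^{k-1}D\circ\phi^j$ is a displacement function for $\phi^k$. Any limit of empirical measures along longer and longer orbit segments in $K_i$ is an invariant measure on $K_i$. Hence
\[
\limsup_{k\to\infty}\frac1k\max_{K_0}D_k\le a_0,\qquad \liminf_{k\to\infty}\frac1k\min_{K_1}D_k\ge a_1 .
\]
Let $V$ be a component of the interior of $K$ that meets the interiors of both $K_0$ and $K_1$, and let $V_i=V\cap{\rm int}\,K_i$. Let $c$ and $C$ be the constants of Theorem~\ref{thm-shear} for these data. They do not depend on $k$. For all large $k$, the function $D_k$ satisfies \eqref{eq-shear}, and so $\gamma(\phi^k)\ge c$.

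In particular, $\phi$ has infinite order. Since $\gamma$ is a norm, $\gamma(\phi^k)>0$ for each of the finitely many remaining $k\ge1$. \qed

\subsection{Proof of Theorem~\ref{thmB}}
Choose an index $i$ and points $y_0,y_1\in Y$ with $\rho_i(y_0)<\rho_i(y_1)$. Choose a closed ball $Y'\subset Y$ containing both points in its interior. Then choose closed balls $Y_0,Y_1\subset Y'$ about $y_0,y_1$, so small that $\max_{Y_0}\rho_i<\min_{Y_1}\rho_i$. Put
\[
\pi(q,y)=q_i,\qquad K=\bT^r\times Y',\qquad K_0=\bT^r\times Y_0,\qquad K_1=\bT^r\times Y_1 .
\]
These three sets are compact and $\phi$-invariant, and the interior of $K$ is connected. The function $D(q,y)=\rho_i(y)$ is a displacement function for $\phi$, and $\max_{K_0}D<\min_{K_1}D$. The conclusion follows from Theorem~\ref{thmC}. \qed

\end{document}
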